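\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathsf E}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The Regularity problem for degenerate parabolic operators]{The $L^p$ regularity problem for degenerate parabolic operators with mixed coefficients on time-varying domains}
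\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $L^p$ Regularity problem for $\partial_tu-w^{-1}\divg(wA\nabla u)=0$ in a range $1<p<p_0$, and the adjoint Dirichlet problem in the dual range. Here $w=w(x)$ is any $A_2$ weight and the domain lies above a time-varying Lewis--Murray graph. The matrix $A$ satisfies a Carleson condition of Dahlberg--Kenig--Pipher type in which the constant matrices are replaced by an $N$-parameter family of measurable, transversally independent matrices. The family must be of class $C^s$ in the parameter with $s>N/2$, and we show that this threshold is sharp. The theorem of Dindo\v s, Pipher and Ulmer is the case of $w=1$, a graph that does not move, and $A$ equal to the only member of the family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$. This paper concerns the equation
\begin{equation}\label{pde}
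\LL u:=\partial_tu-w^{-1}\divg(wA\nabla u)=0\quad\text{in }\Omega=\{(x,x_{n+1},t):x_{n+1}>\phi(x,t)\}
\end{equation}
and its adjoint $\LL^*v=-\partial_tv-w^{-1}\divg(wA^*\nabla v)$. The matrix $A$ is real and measurable, need not be symmetric, and satisfies
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\Lambda .
\end{equation}
The weight $w=w(x)$ lies in the Muckenhoupt class $A_2(\R^n)$, so $wA$ may be both degenerate and unbounded. The graph satisfies the Lewis--Murray condition
\begin{equation}\label{LM}
|\phi(x,t)-\phi(y,s)|\le C(|x-y|+|t-s|^{1/2}),\qquad \dhalf\phi\in\text{parabolic BMO}.
\end{equation}
Every Lipschitz function of $x$ alone satisfies \eqref{LM}.

Ellipticity alone does not give solvability with $L^p$ data, and two additional hypotheses dominate the literature. The first is that $A$ does not depend on $x_{n+1}$. For non-symmetric elliptic equations the Dirichlet and Regularity problems were solved under this hypothesis by Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP1,HKMP2}. The parabolic Dirichlet problem is due to Auscher, Egert and Nystr\"om \cite{AEN}. Our starting point is the theorem of Dindo\v s, Pipher and Ulmer \cite{DPU}: if $w=1$, $\phi=\phi(x)$ and $A=A(x,t)$, then the Regularity problem is solvable in a range $(1,p_0)$ dual to that of the adjoint Dirichlet problem. Ulmer has treated Carleson perturbations \cite{U1} and, for elliptic equations, an $L^1$--$L^\infty$ condition on $\partial_{n+1}A$ \cite{U2}. Elliptic equations with a BMO antisymmetric part are treated in \cite{PPU}.

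The second hypothesis is the Dahlberg--Kenig--Pipher (DKP) condition. It asks that $A$ be close to a constant matrix on each Whitney ball, with errors satisfying a square Carleson condition. See \cite{KP2,DHP,MPT} for the elliptic theory, and Dindo\v s, Li and Pipher \cite{DLP} for the parabolic Regularity problem on Lipschitz cylinders.

Both \cite{DPU} and \cite{DLP} require uniform ellipticity and a boundary that does not move, and neither covers the sum of a matrix of the first kind and one of the second. On Lewis--Murray domains, Dindo\v s \cite{D2} has shown that adjoint Dirichlet solvability gives Regularity at the dual exponent, provided that Regularity is already known at some exponent. For degenerate elliptic equations, Hofmann, Le and Morris \cite{HLM} solved the Dirichlet problem with transversally independent coefficients, and \cite{ARR} contains $L^2$ results under structural assumptions such as self-adjointness. The weighted parabolic Kato problem was solved by Ataei, Egert and Nystr\"om \cite{AtEN}.

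\subsection{Main results and methodology}
For $P\in\Omega$ let $B_P$ be the parabolic ball with centre $P$ and radius $\frac12\dist(P,\partial\Omega)$. Consider a family of transversally independent matrices
\begin{equation}\label{fam}
[0,1]^N\ni y\mapsto\bA_y\in L^\infty\big(\R^n\times\R;\R^{(n+1)\times(n+1)}\big)\quad\text{of class }C^s .
\end{equation}
No regularity in $(x,t)$ is assumed. Our hypothesis is that
\begin{equation}\label{mixed}
\Big(\inf_y\ \esssup_{(x,x_{n+1},t)\in B_P}|A(x,x_{n+1},t)-\bA_y(x,t)|\Big)^2\frac{dP}{\dist(P,\partial\Omega)}
\end{equation}
is a Carleson measure. That is, it gives mass at most $Cr^{n+2}$ to each parabolic ball of radius $r$ centred on $\partial\Omega$. The constant $C$ may be large.

\begin{theorem}\label{main}
Let $w\in A_2(\R^n)$ and assume \eqref{ell} and \eqref{LM}. Suppose that \eqref{mixed} is a Carleson measure for a family \eqref{fam} with $s>N/2$. Then, in the sense of Definition \ref{bvp}:
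\begin{enumerate}
\item there is $p_0>1$ such that the Dirichlet problem $(D)^*_q$ for $\LL^*$ is solvable for all $p_0'<q<\infty$;
\item for every $1<p<\infty$, solvability of $(D)^*_{p'}$ implies solvability of the Regularity problem $(R)_p$ for $\LL$.
\end{enumerate}
In particular $(R)_p$ is solvable for $1<p<p_0$.
\end{theorem}

The theorem covers the following coefficients, for every $A_2$ weight.
\begin{itemize}
\item Transversally independent matrices and their Carleson perturbations (a family with one member). This contains the main theorem of \cite{DPU}. For general $w$ we know of no earlier proof of (1) or (2), even when $\phi=0$.
\item DKP matrices (the family of constants). This contains the graph case of \cite{DLP}.
\item Sums and products of the two kinds. More generally, it covers every elliptic matrix $\Phi(A_1(x,t),A_2(X,t))$ with $\Phi$ smooth, $A_1$ bounded and measurable, and $A_2$ bounded and DKP.
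\item For $\phi=0$, matrices with $\int_0^\infty\|\partial_{n+1}A\|_{L^\infty_{x,t}}dx_{n+1}<\infty$. Take $N=1$ and parametrize the slices of $A$ proportionally to arc length in $L^\infty$.
\end{itemize}

The BMO condition in \eqref{LM} is necessary for (1) already for the heat equation \cite{BHMN}. For $w=1$ the converse of (2) is due to Dindo\v s and Dyer \cite{DD}; we do not prove that converse for other weights.

One would like to let $\bA_y$ range over \emph{all} transversally independent matrices, that is, to impose the DKP condition on $\partial_{n+1}A$ only. This is impossible, and $N/2$ is the exact threshold.

\begin{theorem}\label{sharp}
Let $n,N\ge1$, $w=1$ and $\phi=0$. There is a symmetric matrix $A$ satisfying \eqref{ell} and $\int_0^\infty\|\partial_{n+1}A\|_{L^\infty_{x,t}}^2\,x_{n+1}\,dx_{n+1}<\infty$ for which $(R)_p$ fails for every $1<p<\infty$. Moreover \eqref{mixed} is a Carleson measure for a family in the H\"older--Zygmund class of order $N/2$. In particular the family is $C^s$ for all $s<N/2$, and for $s=N/2$ when $N$ is odd.
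\end{theorem}

The proof of Theorem \ref{main} never differentiates $A$. We measure how far $wA$ is from a constant matrix on each Whitney cube in the sense of homogenization, through correctors and a weak norm of their fluxes. These notions come from \cite{MT,AKM}. Their use on Whitney cubes in place of the DKP condition appears, for periodic elliptic coefficients, in the work of David, Gloria, Mayboroda and Qi \cite{DGMQ}. We show that \eqref{mixed} makes these errors a Carleson sequence, by the stopping time argument of the Kato problem \cite{AHLMT,AtEN}. This is the only use of \eqref{mixed}.

From the correctors we build an approximate solution, which serves for both boundary value problems. For Regularity it is paired with an inhomogeneous adjoint problem, as in \cite{KP1,MPT,DLP,DPU}. For the Dirichlet problem it gives a Carleson estimate. The passage from such estimates to solvability goes back to \cite{KKPT,DPP} and uses the doubling property of the elliptic or parabolic measure. We give an argument that does not need this property.

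\section{Formulation of the boundary value problems}

\subsection{Cubes, weights and norms}
Put $d=n+1$ and $\|(X,t)\|=|X|+|t|^{1/2}$. For $P=(X,t)=(x,x_d,t)$ write $z(P)=(x,t)$. The \emph{height} of $P$ is $\delta(P)=x_d-\phi(x,t)$, which is comparable to $\dist(P,\partial\Omega)$ in $\Omega$. We identify $\partial\Omega$ with $\R^n\times\R$ through $z$, and set
\[
d\mu=w\,dX\,dt,\qquad d\sigma=w\,dx\,dt,\qquad \|\cdot\|_p=\|\cdot\|_{L^p(\sigma)} .
\]
Integrals with no indicated measure are Lebesgue integrals. The letter $\kappa$ denotes small positive exponents, $\cM$ denotes maximal operators, and $\be_j$ are the coordinate vectors. Constants depend only on the data of Theorem \ref{main} and on the Lebesgue exponents.

A cube of side $r$ is a product $Q=B\times I$ of a spatial cube of side $r$ and an interval of length $r^2$. The concentric cube of side $Kr$ is $KQ$. Cubes in $\R^n\times\R$ are called $\Delta$, and the next definitions apply to them with $\sigma$ in place of $\mu$. Put $\|h\|_Q=(\fint_Q|h|^2d\mu)^{1/2}$. By Cauchy--Schwarz and $w^{-1}\in A_2\subset A_\infty$,
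\begin{equation}\label{A2}
|Q|^{-1}\int_E|h|\lesssim(|E|/|Q|)^\kappa\|h\|_Q\qquad(E\subset Q).
\end{equation}
We use the weighted Poincar\'e inequalities of \cite{FKS} freely. Define
\begin{align*}
\|\psi\|_\E^2&=\int\big(|\nabla\psi|^2+|\dhalf\psi|^2\big)d\mu,\\
\|h\|_{-,Q}&=\sup\Big\{\Big|\int h\psi\Big|:\psi\in C_c^\infty(Q),\ r\mu(Q)^{1/2}\|\psi\|_\E\le1\Big\},\\
[V]_Q^2&=\|\nabla V\|_Q^2+\frac1{\mu(Q)}\int_B\int_I\int_I\frac{|V(X,t)-V(X,s)|^2}{|t-s|^2}\,dt\,ds\,w\,dX .
\end{align*}
Poincar\'e's inequality gives $\|h\|_{-,Q}\lesssim\|h/w\|_Q$. If $h$ does not depend on $x_d$ and $\Delta=z(Q)$, slicing in $x_d$ gives $\|h\|_{-,Q}\le\|h\|_{-,\Delta}$.

Recall that $\int|D^{1/2}\psi|^2=c\iint|\psi(t)-\psi(s)|^2|t-s|^{-2}$ on the line. Let $V_Q$ be the $\mu$-mean of $V$ on $Q$, and let $\varphi\in C_c^\infty(\frac12Q)$ satisfy $|\varphi|+r|\nabla\varphi|+r^2|\partial_t\varphi|\le1$. The formula and Poincar\'e's inequality give
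\begin{equation}\label{loc1}
\|V-V_Q\|_Q\lesssim r[V]_Q,\qquad\|(V-V_Q)\varphi\|_\E\lesssim\mu(Q)^{1/2}[V]_Q .
\end{equation}
If $\psi$ has compact support and $\partial_t\psi=w^{-1}\divg(wG)+h$, then testing with the Hilbert transform of $\psi$ in $t$ gives, with norms in $L^2(\mu)$,
\begin{equation}\label{half}
\|\dhalf\psi\|^2\le\|G\|\,\|\nabla\psi\|+\|h\|\,\|\psi\| .
\end{equation}
Suppose that $\LL^*v=g$ in $\frac32Q$. The equation controls the variation in time of smooth spatial means of $v$. Hence, for a suitable constant $c$, the quantity $r^{-1}\|v-c\|_{\frac54Q}$ is bounded by the right side of the next inequality. Applying \eqref{half} to a cutoff of $v-c$, we obtain
\begin{equation}\label{loc2}
[v]_Q\lesssim\|\nabla v\|_{\frac32Q}+r\|g\|_{\frac32Q}.
\end{equation}

\subsection{Solutions}
We use the following standard facts for $\LL^*$, and for $\LL$ with time reversed.

(P1) Weak solutions satisfy Caccioppoli's inequality, the bound $\sup_Q|v|\lesssim\fint_{2Q}|v|\,d\mu$, interior H\"older estimates and Harnack's inequality. In particular, let $h\ge0$ solve $\LL^*h=0$ in $\Omega$. If $\delta(P),\delta(P')\ge r/L$, $\|P-P'\|\le Lr$, and $P'$ is later than $P$ by at least $r^2/L$, then $h(P')\le C_Lh(P)$.

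(P2) If $\LL^*v=0$ in $\Omega\cap B(P,K\delta(P))$, $K\ge2$, and $v$ vanishes continuously on the part of $\partial\Omega$ in this ball, then $|v(P)|\le CK^{-\kappa}\sup|v|$.

(P3) Let $f\in C_c(\R^n\times\R)$, and let $g$ be bounded with compact support in $\Omega$. There is a unique $v\in C(\overline\Omega)$ tending to $0$ at infinity with $\LL^*v=g$ and $v=f$ on $\partial\Omega$. It vanishes for large times. If $f\in C_c^\infty$, then $v,\nabla v\in L^2(\mu)$ on every bounded time slab. The maximum principle holds on open subsets of $\Omega$ for continuous subsolutions with nonpositive upper limit at infinity.

Fact (P1) is Moser's theory. It rests on the doubling and Poincar\'e properties of $w$ and does not need symmetry; see \cite{CS,Is}. Fact (P2) follows in the usual way from the weak Harnack inequality: the zero extensions of $v_\pm$ are subsolutions, and the complement of $\Omega$ has positive density before and after each boundary point. For (P3) with smooth $f$, subtract an extension of $f$, solve on finite unions of cubes exhausting $\Omega$, and pass to the limit by the energy and boundary H\"older estimates. Decay at infinity follows from the energy estimate and local boundedness. For $w=1$ see also \cite{HL}.

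\subsection{The problems $(R)_p$ and $(D)^*_q$}
Let
\[
\cN(v)(z)=\sup|v(P)|,\qquad\widetilde\cN(h)(z)=\sup\Big(\fint_{B_P}|h|^2d\mu\Big)^{1/2},
\]
with suprema over the cone $\{P\in\Omega:\|z-z(P)\|\le\delta(P)\}$. Other apertures give equivalent $L^p(\sigma)$ norms. As in \cite{D1}, we measure spatial smoothness by a Haj\l asz gradient. Put
\[
\|f\|_{\dot M^p}=\inf\|\mathsf g\|_p+\|\dhalf f\|_p ,
\]
where the infimum is over $\mathsf g\ge0$ with $|f(x,t)-f(y,t)|\le|x-y|(\mathsf g(x,t)+\mathsf g(y,t))$.

\begin{definition}\label{bvp}
The problem $(R)_p$ is solvable if $\|\widetilde\cN(\nabla u)\|_p\le C\|f\|_{\dot M^p}$ for the solution of $\LL u=0$ with any datum $f\in C_c^\infty(\R^n\times\R)$. The problem $(D)^*_q$ is solvable if $\|\cN(v)\|_q\le C\|f\|_q$ for the solution of $\LL^*v=0$ with any datum $f\in C_c(\R^n\times\R)$.
\end{definition}

If $w\in A_p$, and in particular if $w=1$, we may take $\mathsf g=C\cM_x|\nabla_xf|$. Then $\|f\|_{\dot M^p}\approx\|\nabla_xf\|_p+\|\dhalf f\|_p$. On cylinders with $w=1$ the solution above is the energy solution, and by density of smooth data Definition \ref{bvp} gives the Regularity estimate of \cite{DPU}.

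\subsection{Whitney cubes and sequences}
The Whitney cubes $W$ are the maximal parabolic dyadic cubes with $\inf_W\delta\ge K_0r_W$. Here $r_W$ is the side, and $K_0$ is large in terms of $n$ and $\phi$. Then $\delta\approx K_0r_W$ on $100W$, and cubes whose $100$-fold dilates meet have sides within a factor $2$. Also $4W\subset B_P$ for $P\in W$.

Fix a smooth partition of unity $\eta_W\ge0$ with the natural derivative bounds, with $\supp\eta_W\subset2W$ and $\eta_W\gtrsim1$ on $W$. Put
\[
\Delta_W=z(W),\qquad\sigma_W=\sigma(\Delta_W)=\mu(W)/r_W,\qquad w_W=\frac{\int\eta_Ww}{\int\eta_W}\approx\frac{\mu(W)}{|W|}.
\]
Each dyadic cube equals $\Delta_W$ for boundedly many $W$. We call $W$ and $W'$ \emph{neighbours} if $8W\cap8W'\ne\emptyset$.

For a nonnegative sequence $c=(c_W)$, let $c^*_W$ be its maximum over the neighbours of $W$, and let
\[
\cN c=\sup_Wc_W1_{\Delta_W},\qquad\cA c=\Big(\sum_Wc_W^21_{\Delta_W}\Big)^{1/2}.
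\]
Then $\sum c_Wc'_W\sigma_W\le\|\cA c\|_p\|\cA c'\|_{p'}$. Let $1<p<\infty$. By the Fefferman--Stein inequality, the $L^p(\sigma)$ norms of $\cN c$, $\cA c$ and $\sum c_W1_{\Delta_W}$ change by bounded factors if $\Delta_W$ is replaced by a fixed dilate, or $c$ by $c^*$.

We call $c$ a \emph{Carleson sequence} if $\sum_{\Delta_W\subset\Delta}c_W^2\sigma_W\lesssim\sigma(\Delta)$ for all dyadic $\Delta$. Then $c$ is bounded and $c^*$ is Carleson. It suffices to check the condition for Lebesgue measure. Indeed, the John--Nirenberg lemma then bounds all Lebesgue $L^q$ means of $\sum_{\Delta_W\subset\Delta}c_W^21_{\Delta_W}$ on $\Delta$, and $w$ satisfies a reverse H\"older inequality.

\begin{lemma}\label{gl}
Let $\Theta\ge0$ be measurable. Suppose that for all dyadic $\Delta$ and all $\tau>0$,
\[
\sum\big\{c_W^2\sigma_W:\Delta_W\subset\Delta,\ \Delta_W\cap\{\Theta\le\tau\}\ne\emptyset\big\}\lesssim\tau^2\sigma(\Delta).
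\]
Then $\|\cA c\|_p\lesssim\|\Theta\|_p$ for $0<p<\infty$. In particular, $\|\cA(\gamma c)\|_p\lesssim\|\cN c\|_p$ for every sequence $c$ and every Carleson sequence $\gamma$.
\end{lemma}

\begin{proof}
We may assume that $c$ has finite support. The set $\{\cA c>\tau\}$ is the union of the maximal dyadic $\Delta$ with $\sum_{\Delta_W\supset\Delta}c_W^2>\tau^2$. On such a cube, $\cA c>2\tau$ forces $\sum_{\Delta_W\subset\Delta}c_W^21_{\Delta_W}>3\tau^2$. Chebyshev's inequality gives
\[
\sigma\{\cA c>2\tau,\ \Theta\le\eps\tau\}\lesssim\eps^2\sigma\{\cA c>\tau\},
\]
and we integrate in $\tau$ with $\eps$ small. For the last claim take $\Theta=\cN c$.
\end{proof}

The same proof applies to sequences indexed by the dyadic cubes of $(\R^n,w\,dx)$.

\section{Solvability of the Regularity problem: reduction to four bounds}

\subsection{Local correctors}
For a cube $Q\subset\Omega$ of side $r$ define
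\begin{equation}\label{alpha}
\alpha(Q)=\inf\big\{r^{-1}\|\theta\|_Q+\|wA(\mathrm{Id}+\nabla\theta)-\bar a\|_{-,Q}\big\}.
\end{equation}
The infimum is over constant real matrices $\bar a$ and over $\theta=(\theta_1,\dots,\theta_d)$ with $\theta,\nabla\theta\in L^2(Q,\mu)$ and $\LL(x_j+\theta_j)=0$ in $Q$. The matrix $\nabla\theta$ has columns $\nabla\theta_j$.

The solution of $\LL\zeta=w^{-1}\divg(wG)+h/r$ in $Q$ with zero initial and lateral values satisfies
\begin{equation}\label{energy}
r^{-1}\|\zeta\|_Q+\|\nabla\zeta\|_Q\lesssim\|G\|_Q+\|h\|_Q .
\end{equation}
Taking $G=A\be_j$ shows that $\alpha(Q)\lesssim1$.

Throughout, \emph{affine} means affine in $x$ and independent of $x_d$ and $t$. Let $\beta^\phi_W=r_W^{-1}\min_\ell(\fint_{4\Delta_W}|\phi-\ell|^2)^{1/2}$, with $\ell$ affine. Fix a strictly positive square summable sequence $\iota$, which is automatically Carleson, and put
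\begin{equation}\label{gamma}
\gamma^0_W=\alpha(4W)+\beta_W^\phi+\inf_c\|w-c\|_{-,4W}+\iota_W,\qquad\gamma=(\gamma^0)^* .
\end{equation}
These sequences are bounded. Testing with $\eta_W$, and using $\|1\|_{-,4W}\lesssim\|1/w\|_{4W}\lesssim1/w_W$, we find
\begin{equation}\label{wW}
\|w-w_W\|_{-,4W}\lesssim\gamma^0_W .
\end{equation}

\begin{lemma}\label{corr}
There are $\theta_W,\bar a_W$, admissible in \eqref{alpha} for $Q=4W$, such that, with $q_W=wA(\mathrm{Id}+\nabla\theta_W)$:
\begin{enumerate}
\item $r_W^{-1}\|\theta_W\|_{4W}+\|q_W-\bar a_W\|_{-,4W}\lesssim\gamma_W^0$;
\item $\|\nabla\theta_W\|_{2W}\lesssim1$ and $\sup_{2W}|\theta_W|\lesssim(\gamma^0_W)^\kappa r_W$;
\item $|\bar a_W|\lesssim w_W$ and $\bar a_W\xi\cdot\xi\gtrsim w_W|\xi|^2$;
\item $|\bar a_W-\bar a_{W'}|+|w_W-w_{W'}|\lesssim\gamma_Ww_W$ if $2W\cap2W'\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near-minimizers satisfy (1). Caccioppoli's inequality gives the first part of (2). The second part follows by interpolating (1) with the interior H\"older estimate. Testing (1) with $\eta_W$ bounds $|\bar a_W|$.

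For a unit vector $\xi$ put $U=\xi\cdot(X+\theta_W)$, and test $\LL U=0$ with $\eta_W^2\,\xi\cdot\theta_W$. Up to errors bounded by $C\gamma^0_W\mu(W)$, this and (1) give
\[
\int\eta_W^2A\nabla U\cdot\nabla U\,d\mu=\int\eta_W^2\,q_W\xi\cdot\xi=\bar a_W\xi\cdot\xi\int\eta_W^2 .
\]
By \eqref{A2} the left side is at least $c\mu(W)|\fint_{2W}\eta_W\nabla U|^2$. An integration by parts shows that this mean differs from $\xi\fint_{2W}\eta_W$ by at most $C\gamma_W^0$. Thus $\bar a_W\xi\cdot\xi\ge(c-C\gamma^0_W)w_W$. Adding $C\gamma_W^0w_W\mathrm{Id}$ to $\bar a_W$ preserves (1) and gives (3).

In (4), the set $4W\cap4W'$ contains a cube $Q$ of comparable size, on which $\LL(\theta_W-\theta_{W'})=0$. Caccioppoli's inequality gives $\|(q_W-q_{W'})/w\|_{Q/2}\lesssim\gamma_W$. Now test (1) and \eqref{wW}, for both cubes, with one bump function supported in $Q/2$.
\end{proof}

\subsection{An approximate solution}
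Let $c$ be a sequence and $G$ a smooth function on $\Omega$. In this subsection $G=O(c)$ means that $|\nabla^k\partial_t^lG|\le C_{k,l}\,c_Wr_W^{-k-2l}$ on $2W$, for all $W,k,l$. We write $r$ and $\mathsf w$ for the sequences $(r_W)$ and $(w_W)$. We say that $G\in\cC(m,e)$ if
\[
G=O(m),\qquad\nabla G=O(e/r),\qquad\partial_tG=O(e/r^2).
\]
A product of elements of $\cC(m,e)$ and $\cC(m',e')$ lies in $\cC(mm',me'+m'e)$.

Given affine functions $\ell_W$, put $F_0=\sum\eta_W\ell_W$ and
\begin{equation}\label{me}
\beta'_W=\max_{2W'\cap2W\ne\emptyset}\ \sup_{2W}\frac{|\ell_W-\ell_{W'}|}{r_W},\qquad m_W=|\nabla\ell_W|+\beta_W',\qquad e=\beta'+\gamma m .
\end{equation}
Differentiating $F_0-\ell_W=\sum\eta_{W'}(\ell_{W'}-\ell_W)$ shows that
\begin{equation}\label{F0}
\nabla F_0\in\cC(m,e),\qquad\partial_dF_0=O(e),\qquad\partial_tF_0=O(e/r).
\end{equation}
Apply this to the minimizers $\ell_W^\phi$ in $\beta_W^\phi$, and set $\rho=x_d-\sum\eta_W\ell^\phi_W$. On $W$ we have $|\rho-\delta|\le Cr_W\le\delta/2$, because $K_0$ is large. Moreover
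\begin{equation}\label{rho}
\rho=O(r),\qquad\nabla\rho\in\cC(1,\gamma),\qquad\partial_d\rho-1=O(\gamma),\qquad\partial_t\rho=O(\gamma/r).
\end{equation}
Below, $\langle\cdot,\cdot\rangle$ extends the pairing of $L^2(\mu)$.

\begin{proposition}\label{approx}
Let $m,e$ be sequences with $\gamma m\le e\lesssim m$. Let $F_0$ satisfy \eqref{F0}, and let $\Psi\in\cC(m,e)$. There is a continuous function $F$, supported in $\Sigma=\supp F_0\cup\supp\Psi$, with the following properties.
\begin{enumerate}
\item $r_W^{-1}\sup_W|F-F_0|+\|\nabla F\|_W\lesssim m_W$.
\item If all $[V]_{4W}$ are finite and $\Sigma\cap\supp V$ is a compact subset of $\Omega$, then
\[
|\langle\LL F+\partial_d\Psi,V\rangle|\lesssim\sum_We_W\sigma_W\big(r_W[V]_{4W}+\gamma_W\|V\|_W\big).
\]
\item There is $\gamma_0>0$ such that $F\approx r_W$ on $W$ whenever $F_0=0$, $\Psi=1$ on $W$, $m_W=1$ and $e_W\le\gamma_0$.
\end{enumerate}
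\end{proposition}

\begin{proof}
\emph{Step 1: prescribing the normal flux.} By Lemma \ref{corr}, $\bar a=\sum\eta_W\bar a_W$ and $\bar w=\sum\eta_Ww_W$ lie in $\cC(\mathsf w,\gamma\mathsf w)$. Put $\nu=(\nabla_x\rho,1)$, so that $\bar a\nu\cdot\nu\approx w_W$ on $2W$. Define
\[
b=\frac{\bar w\Psi-\bar a\nabla F_0\cdot\nu}{\bar a\nu\cdot\nu}\in\cC(m,e),\qquad F_1=F_0+\rho b,\qquad J=\bar a\nabla F_1 .
\]
Then $\nabla F_1=\nabla F_0+b\nu+O(e)$. Hence $J\in\cC(\mathsf wm,\mathsf we)$ and $J\cdot\nabla\rho=\bar w\Psi+O(\mathsf we)$. The field $\partial_d(\rho J)-\divg(\rho J)\be_d$ is divergence free, and by \eqref{rho} it equals $J-\bar w\Psi\be_d+O(\mathsf we)$. Therefore
\begin{equation}\label{space}
\divg J=\partial_d(\bar w\Psi)+\divg Y_1,\qquad Y_1=O(\mathsf we).
\end{equation}

\emph{Step 2: the time derivative.} Direct differentiation gives
\begin{equation}\label{time}
\partial_tF_1=\partial_dY_2+\partial_tZ+R,
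\end{equation}
where
\begin{align*}
Y_2&=\rho\,\partial_tF_0+\tfrac12\partial_t(\rho^2b)=O(e),\\
Z&=\rho b-\tfrac12\partial_d(\rho^2b)-\rho\,\partial_dF_0=O(re),\\
R&=(1-\partial_d\rho)\partial_tF_0+\partial_t\rho\,\partial_dF_0=O(\gamma e/r).
\end{align*}
Only $\partial_d$ and $\partial_t$ occur in \eqref{time}, and both commute with the rough factor $w$.

\emph{Step 3: adding the correctors.} Put $\varphi_{W,j}=\eta_W\partial_jF_1$ and
\[
F=F_1-Z+\sum_{W,j}\varphi_{W,j}\theta_{W,j}.
\]
Property (1) follows from Lemma \ref{corr}(2). In the situation of (3), $F_1=\rho\bar w/(\bar a\nu\cdot\nu)\approx r_W$ and $|F-F_1|\lesssim\gamma_0^\kappa r_W$ on $W$. This proves (3).

Dropping the index $W$, the equation $w\partial_t\theta_j=\divg(q\be_j)$ gives
\[
w\LL(\varphi_j\theta_j)=\divg\big(\varphi_j(wA-\bar a_W)\be_j-\theta_jwA\nabla\varphi_j\big)+w\theta_j\partial_t\varphi_j-(q-\bar a_W)\be_j\cdot\nabla\varphi_j .
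\]
Also $\sum_{W,j}\varphi_{W,j}(wA-\bar a_W)\be_j=wA\nabla F_1-J$. With \eqref{space} and \eqref{time} we obtain
\[
w(\LL F+\partial_d\Psi)=\divg(wG)+wR+\sum_Wk_W,
\]
where
\begin{align*}
G&=Y_2\be_d-Y_1/w+A\nabla Z-\sum_{W,j}\theta_{W,j}A\nabla\varphi_{W,j},\\
k_W&=(w-w_W)\partial_d(\eta_W\Psi)+\sum_j\big(w\theta_{W,j}\partial_t\varphi_{W,j}-(q_W-\bar a_W)\be_j\cdot\nabla\varphi_{W,j}\big).
\end{align*}
We have $\|G\|_W\lesssim e_W$, using $w\in A_2$ for $Y_1/w$. So the terms with $G$ and $R$ obey (2).

Finally $\int k_W=0$, because $w$ does not depend on $x_d$ and $x_j+\theta_{W,j}$ is a weak solution. We may thus replace $V$ by $V-V_{4W}$ in $\int k_WV$. Then \eqref{loc1}, \eqref{wW} and Lemma \ref{corr}(1) give $|\int k_WV|\lesssim\gamma_Wm_W\mu(W)[V]_{4W}$. This proves (2).
\end{proof}

\subsection{The list of outstanding estimates}\label{list}
For $f\in C_c^\infty$, let $\ell_W$ be an affine function minimizing $\beta_W(f)=r_W^{-1}\fint_{4\Delta_W}|f-\ell_W|\,d\sigma$. Let $1<p,q<\infty$. We need four bounds.

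\smallskip
\noindent\textbf{(I)} $\|\cA\beta(f)\|_p+\|\cN(|\nabla\ell_W|)\|_p\lesssim\|f\|_{\dot M^p}$. (Section \ref{Sdatum}.)

\smallskip
\noindent\textbf{(II)} The sequence $\gamma$ is Carleson. (Section \ref{Scarl}.)

\smallskip
\noindent\textbf{(III)} Assume $(D)^*_q$. Let $\LL^*v=g$ with zero datum, where $|g|\le\sum g_Wr_W^{-2}1_W$ and the sum is finite. Then
\[
\|\cN(\|v\|_W)\|_q+\|\cA(r_W[v]_{4W})\|_q\lesssim\Big\|\sum g_W1_{\Delta_W}\Big\|_q .
\]
(Section \ref{Ssq}.)

\smallskip
\noindent\textbf{(IV)} The problem $(D)^*_q$ is solvable for all large $q$. (Section \ref{Snt}.)

\smallskip
The hypothesis on \eqref{mixed} enters only through (II). Thus Theorem \ref{main} holds for every elliptic $A$ for which $(\alpha(4W))$ is a Carleson sequence.

\subsection{Proof of Theorem \ref{main}, assuming (I)--(IV)}
Part (1) is (IV). For part (2), assume $(D)^*_{p'}$. Let $0\neq f\in C_c^\infty$ and let $u$ be its solution.

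Take the functions $\ell_W$ of (I). All $L^1(\sigma)$ means and suprema of an affine function over nearby cubes of comparable size are comparable. So $\beta'\lesssim\beta(f)^*$ in \eqref{me}. Now reset $\ell_W=0$ for $r_W>L$. For large $L$ this increases $\beta'$ only on boundedly many cubes, of side comparable to $L$, and by at most $C_f/(L\sigma_W)$. The effect on $\|\cA\beta'\|_p$ tends to $0$ as $L\to\infty$. By (I), (II) and Lemma \ref{gl} we can fix $L$ so that
\begin{equation}\label{em}
\|\cA e\|_p+\|\cN m\|_p\lesssim\|f\|_{\dot M^p}.
\end{equation}
The sequences $m,e$ are bounded and vanish for cubes outside a bounded set. Let $F$ be given by Proposition \ref{approx} with $\Psi=0$. It has bounded support and boundary values $f$.

Put $U=u-F$ and $c_W=r_W^{-1}\fint_W|U|\,d\mu$. By (P1), $\|\nabla u\|_W\lesssim c_W^*+m_W^*$. It therefore suffices to bound $\|\cN c\|_p$, and we may restrict $c$ to a finite family of cubes.

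Choose $h\ge0$ with $\|h\|_{p'}=1$, and disjoint sets $E_W\subset\Delta_W$, such that $\|\cN c\|_p=\sum c_W\int_{E_W}h\,d\sigma$. Put
\[
g_W=\sigma_W^{-1}\int_{E_W}h\,d\sigma,\qquad g=\operatorname{sgn}(U)\sum g_Wr_W^{-2}1_W .
\]
Then $\|\cN c\|_p=\int Ug\,d\mu$. For $k\ge0$ we have $\sum g_W\int_{\Delta_W}k\,d\sigma\le\int h\,\cM_\sigma k\,d\sigma$. Hence $\|\sum g_W1_{\Delta_W}\|_{p'}\lesssim1$.

Let $\LL^*v=g$ with zero datum. Put $\chi=\chi_0(\rho/\eps)\chi_1(\eps X)$. Here $\chi_0$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, and $\chi_1\in C_c^\infty$ equals $1$ near $0$. Since $U$ vanishes for early times and $v$ for late times, for small $\eps$ we have
\[
\int Ug\,d\mu=-\langle\LL F,\chi v\rangle+\int\big(Uv\,\partial_t\chi+UA\nabla\chi\cdot\nabla v-vA\nabla U\cdot\nabla\chi\big)d\mu .
\]
On the relevant time slab, $U$, $v$ and their gradients lie in $L^2(\mu)$. So do $U/\delta$ and $v/\delta$, by Hardy's inequality on vertical lines. Hence the last integral tends to $0$ with $\eps$.

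On the cubes with $e_W\ne0$ where $\chi$ is not constant on $4W$, we have $r_W\approx\eps$ and $r_W[\chi v]_{4W}\lesssim r_W[v]_{4W}+\sup_{4W}|v|$. The sum of $e_W\sigma_W\sup_{4W}|v|$ over these cubes tends to $0$, since $v$ vanishes continuously on $\partial\Omega$. Proposition \ref{approx}(2) and Lemma \ref{gl} now give
\[
\|\cN c\|_p\lesssim\|\cA e\|_p\big(\|\cA(r_W[v]_{4W})\|_{p'}+\|\cN(\|v\|_W)\|_{p'}\big).
\]
By (III) and \eqref{em} this is at most $C\|f\|_{\dot M^p}$. \qed

\section{Area function estimates for boundary functions}\label{Sdatum}

\subsection{Two weighted $L^2$ estimates}
For a cube $\Delta$ with centre $z_\Delta=(x_\Delta,t_\Delta)$ and side $r=r_\Delta$, put
\[
\omega_\Delta=\Big(1+\frac{|x-x_\Delta|^4+|t-t_\Delta|^2}{(L_0r)^4}\Big)^{-n-3}.
\]
The large constant $L_0$ is fixed in Section \ref{Scarl}. Let $\ell_\Delta\psi$ be the affine function with the same Lebesgue mean, and the same mean gradient, as $\psi$ on $\Delta$.

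Insert a spatial cutoff equal to $1$ outside a boundary layer of $\Delta$ of relative width $\tau$, and integrate by parts. With \eqref{A2} this gives
\begin{equation}\label{trace}
\Big|\fint_\Delta\nabla\psi\Big|\lesssim(\tau r)^{-1}\|\psi\|_\Delta+\tau^\kappa\|\nabla\psi\|_\Delta,\qquad0<\tau<1 .
\end{equation}

\begin{lemma}\label{LP}
For compactly supported $\psi$ and $h$ on $\R^n\times\R$, with sums over all dyadic cubes,
\[
\sum_\Delta r_\Delta^{-2}\int|\psi-\ell_\Delta\psi|^2\omega_\Delta\,d\sigma\lesssim\|\psi\|_\E^2,\qquad\sum_\Delta\sigma(\Delta)\inf_c\|h-c\|^2_{-,4\Delta}\lesssim\int\frac{|h|^2}w .
\]
\end{lemma}

\begin{proof}
Let $\psi_k,h_k$ be the parabolic Littlewood--Paley pieces at frequency $2^k$. Since $w^{\pm1}$ are parabolic $A_2$ weights,
\[
\sum4^k\|\psi_k\|^2_{L^2(w)}\lesssim\|\psi\|_\E^2,\qquad\sum\|h_k\|_{L^2(1/w)}^2\lesssim\|h\|^2_{L^2(1/w)} .
\]
Let $T_j\psi$ and $T'_jh$ be the square roots of the two sums in the lemma, restricted to $r_\Delta=2^{-j}$. These are seminorms, so it suffices to prove
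\[
T_j\psi_k\lesssim2^{-\kappa|j-k|}2^k\|\psi_k\|_{L^2(w)},\qquad T_j'h_k\lesssim2^{-\kappa|j-k|}\|h_k\|_{L^2(1/w)} .
\]
If $k\le j$, Taylor's formula and the usual maximal bounds for band-limited functions give
\[
|\psi_k-\ell_\Delta\psi_k|\lesssim4^{k-j}(1+2^j\|z-z_\Delta\|)^{n+4}\inf_\Delta\cM\psi_k,\qquad\operatorname*{osc}_{4\Delta}h_k\lesssim2^{k-j}\inf_{4\Delta}\cM h_k .
\]
Both claims follow, since $\cM$ is bounded on $L^2(w^{\pm1})$ and $\sigma(K\Delta)\lesssim K^{2n+2}\sigma(\Delta)$.

If $k>j$, estimate $\psi_k$ and $\ell_\Delta\psi_k$ separately. Using $\sum_{r_\Delta=2^{-j}}\omega_\Delta\lesssim1$, and \eqref{trace} with $\tau=2^{(j-k)/2}$, we get the first claim.

For the second, duality gives $T'_jh_k\lesssim2^j\sup|\int h_k\sum\varphi_\Delta|$, over $\varphi_\Delta\in C_c^\infty(4\Delta)$ with $\sum\|\varphi_\Delta\|_\E^2\le1$. Bounded overlap and the double integral formula for $\dhalf$ give $\|\sum\varphi_\Delta\|_\E\lesssim1$. Finally $|\int h_k\varphi|\lesssim2^{-k}\|h_k\|_{L^2(1/w)}\|\varphi\|_\E$, by the first display of the proof.
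\end{proof}

\subsection{Proof of (I)}
Write $\Delta_W=B\times I$, $4\Delta_W=B'\times I'$ and $r=r_W$. For functions of $x$ alone and of $t$ alone, respectively, put
\[
b_B(h)=r^{-1}\inf_\ell\fint_{B'}|h-\ell|\,dw,\qquad c_I(h)=r^{-1}\fint_{I'}\fint_{I'}|h(t)-h(s)|\,dt\,ds .
\]
Comparing $f(x,t)$ with $f(x,s)$ and averaging in $s$, we get
\begin{align*}
\beta_W(f)&\le\fint_{I'}b_B(f(\cdot,s))\,ds+\fint_{B'}c_I(f(x,\cdot))\,dw(x),\\
|\nabla\ell_W|&\lesssim\fint_{4\Delta_W}\mathsf g\,d\sigma+\fint_{B'}c_I(f(x,\cdot))\,dw(x).
\end{align*}
By the Fefferman--Stein inequalities in $t$ and in $(\R^n,dw)$, the bound (I) reduces to two estimates on slices:
\[
\Big\|\Big(\sum_Ic_I(h)^21_I\Big)^{1/2}\Big\|_{L^p(\R)}\lesssim\|D^{1/2}h\|_{L^p(\R)},\qquad\Big\|\Big(\sum_Bb_B(h)^21_B\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\|\mathsf g\|_{L^p(w)} .
\]
In the second, $\mathsf g$ is a Haj\l asz gradient of $h$. The first is Dorronsoro's characterization of potential spaces \cite{Do}, in dimension one and of order $1/2$. We prove the second by Lipschitz truncation; compare \cite{AMV}.

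Let $\Theta=\mathsf g+\cM_w\mathsf g$ and $E=\{\Theta\le\tau\}$, and let $B_0$ be a dyadic cube meeting $E$. Extend $h|_E$ to a $2\tau$-Lipschitz function $h_\tau$. Lemma \ref{LP}, applied to a space-time cutoff of $h_\tau$ minus a constant, gives $\sum_{B\subset B_0}b_B(h_\tau)^2w(B)\lesssim\tau^2w(B_0)$.

Next, $|h-h_\tau|\le\dist(\cdot,E)(\mathsf g+3\tau)$. So $b_B(h-h_\tau)\lesssim\tau$ if $B$ meets $E$. Summing a geometric series in the side of $B$, we also get
\[
\sum_{B\subset B_0,\ B\cap E\ne\emptyset}b_B(h-h_\tau)\,w(B)\lesssim\int_{4B_0}(\mathsf g+\tau)\,dw\lesssim\tau w(B_0).
\]
Thus the hypothesis of Lemma \ref{gl} holds, and the second estimate follows. \qed

\section{Carleson measure bound for the correctors}\label{Scarl}

\subsection{One transversally independent matrix}
In this subsection $A=A(x,t)$ is \emph{complex}, bounded, and satisfies $\operatorname{Re}A\xi\cdot\bar\xi\gtrsim|\xi|^2$. Functions of $z$ are regarded as independent of $x_d$.

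Let $0<R\le r_\Delta$ and $h,G\in L^2(\omega_\Delta d\sigma)$. The equation $R^{-2}\psi+\LL\psi=R^{-1}h+w^{-1}\divg(wG)$ has a unique solution $\psi(z)$ with $\psi,\nabla\psi\in L^2(\omega_\Delta d\sigma)$, and
\begin{equation}\label{res}
\int(R^{-2}|\psi|^2+|\nabla\psi|^2)\,\omega_\Delta\,d\sigma\lesssim\int(|h|^2+|G|^2)\,\omega_\Delta\,d\sigma .
\end{equation}
Indeed, $r_\Delta|\nabla\omega_\Delta|+r_\Delta^2|\partial_t\omega_\Delta|\lesssim\omega_\Delta/L_0$. For large $L_0$, testing with $\bar\psi\omega_\Delta$ times cutoffs tending to $1$ gives \eqref{res} and uniqueness. Existence follows by approximation from the Cauchy problem with compactly supported data. The space $L^2(\omega_\Delta d\sigma)$ does not depend on $\Delta$, and it contains the affine functions.

For $\xi\in\mathbb C^d$ define $\theta_r\xi$ by $r^{-2}\theta_r\xi+\LL(\xi\cdot X+\theta_r\xi)=0$. For a dyadic cube $\Delta$ of side $r$ put
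\[
\Gamma_\Delta(A)\xi=\big(r^{-1}\theta_r\xi,\ wA(\xi+\nabla\theta_r\xi)\big).
\]
We give the first component the norm $\|\cdot\|_{4\Delta}$, and the second the norm $\|\cdot\|_{-,4\Delta}$ modulo constants. Then $\Gamma_\Delta(A)$ maps $\mathbb C^d$ linearly into a Hilbert space that does not depend on $A$. By \eqref{res} and a Neumann series, it depends holomorphically on $A\in L^\infty$.

\begin{proposition}\label{Tb}
For every dyadic $\Delta_0$ we have $\sum_{\Delta\subset\Delta_0}\|\Gamma_\Delta(A)\|^2\sigma(\Delta)\lesssim\sigma(\Delta_0)$.
\end{proposition}

For the first component this is the Carleson estimate behind the Kato theorem of \cite{AtEN}. We need the flux as well, and adapt the argument of \cite{AHLMT}.

\begin{proof}
Fix a unit vector $\xi$. Let $r_0$ be the side of $\Delta_0$, let $R=\eps r_0$, and put $\psi=\theta_R\xi$. By \eqref{res},
\begin{equation}\label{psi}
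\int(R^{-2}|\psi|^2+|\nabla\psi|^2)\,\omega_{\Delta_0}d\sigma\lesssim\sigma(\Delta_0).
\end{equation}
Put $b=\xi+\nabla\psi$ and $\xi_\Delta=\fint_\Delta b$. By \eqref{trace} with $\tau=\eps^{1/2}$, we can fix $\eps$ so that $|\xi_{\Delta_0}-\xi|\le1/4$. We claim that
\begin{equation}\label{test}
\sum_{\Delta\subset\Delta_0}\|\Gamma_\Delta\xi_\Delta\|^2\sigma(\Delta)\lesssim\sigma(\Delta_0).
\end{equation}

For $\Delta$ of side $r$ let $\zeta=\ell_\Delta\psi+\theta_r\xi_\Delta-\psi$. Then
\[
\xi_\Delta+\nabla\theta_r\xi_\Delta=b+\nabla\zeta,\qquad r^{-2}\zeta+\LL\zeta=r^{-2}(\ell_\Delta\psi-\psi)+R^{-2}\psi .
\]
Estimating $\zeta$ by \eqref{res}, we find that $\|\Gamma_\Delta\xi_\Delta\|^2\sigma(\Delta)$ is at most a constant times
\[
r^{-2}\int|\psi-\ell_\Delta\psi|^2\omega_\Delta d\sigma+r^2R^{-4}\int|\psi|^2\omega_\Delta d\sigma+\sigma(\Delta)\inf_c\|wAb-c\|^2_{-,4\Delta}.
\]
The sum of $\omega_\Delta$ over the cubes $\Delta\subset\Delta_0$ of side $r$ is at most $C\omega_{\Delta_0}$ everywhere, and at most $C(r/r_0)^3\omega_{\Delta_0}$ outside $4\Delta_0$. So the second terms sum by \eqref{psi}. The third terms sum by Lemma \ref{LP} with $h=wAb\,1_{4\Delta_0}$.

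For the first terms write $\psi=\chi\psi+(1-\chi)\psi$, where $\chi$ is a cutoff equal to $1$ on $4\Delta_0$. By \eqref{half} and \eqref{psi}, $\|\chi\psi\|_\E^2\lesssim\sigma(\Delta_0)$, so Lemma \ref{LP} applies to $\chi\psi$. The remainder sums because of the factor $(r/r_0)^3$. This proves \eqref{test}.

Now select the maximal dyadic $\Delta\subset\Delta_0$ with $\operatorname{Re}\xi_\Delta\cdot\bar\xi<1/2$ or $\fint_\Delta|b|>L_1$. Let $E_1$ be the union of those satisfying the first condition, and $E_2$ the union of the others. Then
\[
\tfrac34|\Delta_0|\le\tfrac12|\Delta_0|+\int_{\Delta_0\setminus E_1}|b| .
\]
By \eqref{A2} and \eqref{psi}, $|\Delta_0\setminus E_1|\ge2c|\Delta_0|$ with $c>0$ independent of $L_1$. Also $|E_2|\le C|\Delta_0|/L_1\le c|\Delta_0|$ for large $L_1$. As $w\in A_\infty$, the selected cubes have total $\sigma$-measure at most $(1-c')\sigma(\Delta_0)$.

Let $\nu_\Delta$ be a unit eigenvector for the largest eigenvalue of $\Gamma_\Delta^*\Gamma_\Delta$, and put $\mathcal D_\xi=\{\Delta:|\nu_\Delta-\xi|\le1/(4L_1)\}$. If $\Delta\in\mathcal D_\xi$ lies in $\Delta_0$ but in no selected cube, then
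\[
\|\Gamma_\Delta\xi_\Delta\|\ge\|\Gamma_\Delta\|\,|\xi_\Delta\cdot\bar\nu_\Delta|\ge\|\Gamma_\Delta\|/4 .
\]
By \eqref{test}, these cubes contribute at most $C\sigma(\Delta_0)$. Repeat the construction inside each selected cube, with the same $\xi$, and sum the geometric series. This bounds the sum over $\mathcal D_\xi$. Finitely many families $\mathcal D_\xi$ contain all cubes.
\end{proof}

\subsection{Families of matrices}
\begin{proposition}\label{unif}
Suppose that the matrices \eqref{fam} are uniformly elliptic and $s>N/2$. Then $\sum_{\Delta\subset\Delta_0}\sup_y\|\Gamma_\Delta(\bA_y)\|^2\sigma(\Delta)\lesssim\sigma(\Delta_0)$.
\end{proposition}

\begin{proof}
Decreasing $s$, we may assume that it is not an integer. Fix finitely many cubes $\Delta\subset\Delta_0$, and put $\mathbf\Gamma(A)=(\sigma(\Delta)^{1/2}\Gamma_\Delta(A)\be_j)_{\Delta,j}$, an element of a Hilbert direct sum.

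By Proposition \ref{Tb}, $\mathbf\Gamma$ is holomorphic and bounded by $C\sigma(\Delta_0)^{1/2}$ on a uniform complex $L^\infty$ neighbourhood of the convex set of real matrices with the given ellipticity constants. Cauchy's estimates bound each derivative of $\mathbf\Gamma$ on that set by a multiple of $\sigma(\Delta_0)^{1/2}$. So $G(y)=\mathbf\Gamma(\bA_y)$ satisfies $\|G\|_{C^s}^2\lesssim\sigma(\Delta_0)$.

Let $G_i$ be the coordinates of $G$ in an orthonormal basis adapted to the direct sum, and let $N/2<s'<s$. Sobolev's embedding gives
\[
\sum_i\sup_y|G_i(y)|^2\lesssim\sum_i\|G_i\|^2_{W^{s',2}([0,1]^N)}=\|G\|_{W^{s',2}}^2\lesssim\|G\|_{C^s}^2 .
\]
The left side dominates the sum in the statement, restricted to the chosen cubes.
\end{proof}

\subsection{Proof of (II)}
For a $\mathrm{Lip}(1,\frac12)$ function, the BMO condition in \eqref{LM} is equivalent to the Lebesgue Carleson condition for the $L^2$ errors of affine approximation; see \cite{HLN}. So $\beta^\phi$ is Carleson. The third term of \eqref{gamma} is Carleson by Lemma \ref{LP} with $h=w1_{4\Delta_0}$. It remains to treat $\alpha(4W)$.

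Let $\chi$ be a smooth cutoff on the space of matrices. We take it equal to $1$ on those satisfying \eqref{ell}, and supported where \eqref{ell} holds with $\lambda/2$ and $2\Lambda$. Put $\Pi(M)=\chi(M)M+(1-\chi(M))\lambda\,\mathrm{Id}$. Since $\Pi(A)=A$, replacing $\bA_y$ by $\Pi(\bA_y)$ preserves the hypotheses. We may thus assume that the family is uniformly elliptic.

By hypothesis, $\eps_W=\min_y\|A-\bA_y\|_{L^\infty(4W)}$ is a Carleson sequence. Fix $W$ and a minimizing $y$. Put $r=r_W$, and let $\theta_j=\theta_r\be_j$ be formed with $\bA_y$. Then $\|\nabla\theta_j\|_{4W}\lesssim1$ by \eqref{res}. For the operator with the original matrix $A$,
\[
\LL(x_j+\theta_j)=-r^{-2}\theta_j-w^{-1}\divg\big(w(A-\bA_y)(\be_j+\nabla\theta_j)\big)\quad\text{in }4W .
\]
Use \eqref{energy} to correct $x_j+\theta_j$ to an exact solution. This gives
\[
\alpha(4W)\lesssim\eps_W+\sup_y\|\Gamma_{\Delta_W}(\bA_y)\| ,
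\]
and Proposition \ref{unif} completes the proof. \qed

\section{Square function estimates for adjoint solutions}\label{Ssq}

\begin{lemma}\label{comp}
There is $K_1$ with the following property. Let $v,g,g_W$ be as in (III), and let $\psi_W$ be continuous with $1_{K_1\Delta_W}\le\psi_W\le1_{2K_1\Delta_W}$. Then $|v|\le2h$, where $\LL^*h=0$ and $h$ has datum $\sum g_W\psi_W$.
\end{lemma}

\begin{proof}
By linearity and the maximum principle we may take $g=r_W^{-2}1_W$ and $g_W=1$. Let $I$ be the time interval of $W$. Comparison with $r_W^{-2}|I\cap(t,\infty)|$ gives $0\le v\le1$. By (P2) applied to $1-h$, we have $h\ge1/2$ on $\overline W$ if $K_1$ is large. Now use the maximum principle in $\Omega\setminus\overline W$.
\end{proof}

\begin{lemma}\label{saw}
Let $\Delta$ be dyadic, let $E\subset\R^n\times\R$, and put $\cS=\{W:\Delta_W\subset\Delta,\ \Delta_W\cap E\ne\emptyset\}$. Let $\LL^*v=g$, with $|v|\le1$ and $r_W^2|g|\le1$ on $40W$ for all $W\in\cS$. Put
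\[
\mathcal I=\sum_{W\in\cS}r_W\int_W|\nabla v|^2d\mu,\qquad\mathcal J=\sum_{W\in\cS}r_W\int_W|g|\,d\mu .
\]
Then $\mathcal I\lesssim\sigma(\Delta)+\mathcal J$. If also $g\ge0$ and $v\le-1/2$, then $\mathcal I+\mathcal J\lesssim\sigma(\Delta)$.
\end{lemma}

\begin{proof}
Remove from $\cS$ the cubes of side less than $\eps$. Our bounds will be uniform in $\eps$. Let $\cS^*$ consist of all neighbours of cubes of $\cS$. Call $W\in\cS^*$ an \emph{edge} cube if it has a neighbour outside $\cS$.

Let $\mathcal F$ be the family of maximal dyadic subcubes of $\Delta$ that miss $E$ or have side less than $\eps$. For an edge cube $W$, the cube $\Delta_W$ lies within distance $Cr_W$ of the boundary of some $\Delta'\in\mathcal F\cup\{\Delta\}$ with $r_W\lesssim r_{\Delta'}$. A layer of relative width $2^{-k}$ around $\partial\Delta'$ has measure at most $C2^{-\kappa k}\sigma(\Delta')$. Hence $\sum_{\rm edge}\sigma_W\lesssim\sigma(\Delta)$.

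Apply Proposition \ref{approx} with
\[
F_0=0,\qquad\Psi=\sum_{W\in\cS}\eta_W,\qquad m=1_{\cS^*},\qquad e=\gamma1_{\cS^*}+1_{\rm edge}.
\]
By (II), $\sum e_W^2\sigma_W\lesssim\sigma(\Delta)$. Call $W\in\cS^*$ \emph{good} if $e_W\le\gamma_0$, where we assume $\gamma_0<1$, and \emph{bad} otherwise. Then $\sum_{\rm bad}\sigma_W\lesssim\sigma(\Delta)$. On a good cube $F\approx r_W$, and all its neighbours lie in $\cS$.

The function $F$ is bounded and has compact support. After mollifying it in time, the chain rule gives
\[
-\langle\LL F,v^2\rangle=2\int F\,(A\nabla v\cdot\nabla v-vg)\,d\mu .
\]
For $W\in\cS^*$ we have $[v^2]_{4W}\le2[v]_{4W}\lesssim1/r_W$, by \eqref{loc2} and Caccioppoli's inequality. Also $\sum_{\rm good}\sigma_Wr_W^2[v]_{4W}^2\lesssim\mathcal I+\mathcal J$ by \eqref{loc2}, and $\int|\partial_d\Psi|\,d\mu\lesssim\sigma(\Delta)$. Proposition \ref{approx}(2) therefore gives
\[
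\Big|\int F\,(A\nabla v\cdot\nabla v-vg)\,d\mu\Big|\lesssim\sigma(\Delta)+\sigma(\Delta)^{1/2}(\mathcal I+\mathcal J)^{1/2}.
\]
Bad cubes contribute at most $C\sigma(\Delta)$ to this integral, to $\mathcal I$ and to $\mathcal J$. So the integral is at least $c\mathcal I-C\mathcal J-C\sigma(\Delta)$. Under the sign conditions it is at least $c(\mathcal I+\mathcal J)-C\sigma(\Delta)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of (III)]
Put $\tilde g_W=r_W^2\sup_{40W}|g|$ and $\Theta=\cN(\sup_{40W}|v|)+\sum\tilde g_W1_{\Delta_W}$. Lemma \ref{comp} and $(D)^*_q$ give $\|\Theta\|_q\lesssim\|\sum g_W1_{\Delta_W}\|_q$.

Apply Lemma \ref{saw} to $v/\tau$ with $E=\{\Theta\le\tau\}$. The cubes $\Delta_W$, $W\in\cS$, that contain a given point are nested, and each meets $E$. Hence $\sum_\cS\tilde g_W1_{\Delta_W}\le\tau$ everywhere, and $\mathcal J\le\sigma(\Delta)$. Lemma \ref{gl} now gives $\|\cA(r_W\|\nabla v\|_W)\|_q\lesssim\|\Theta\|_q$. We conclude by \eqref{loc2} and $\cA\tilde g\le\Theta$.
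\end{proof}

\section{Nontangential maximal function estimates for the adjoint problem}\label{Snt}

Lemmas \ref{comp} and \ref{saw} do not assume $(D)^*_q$. We now use them to prove it.

\begin{lemma}\label{lower}
There is $C_0>1$ with the following property. For each $P_0\in\Omega$ there is a cube $\Delta_0$, of side comparable to $\delta(P_0)$ and within distance $C\delta(P_0)$ of $z(P_0)$, such that
\[
\sigma\{z\in\Delta_0:h(z)>C_0\}\le\tfrac12\sigma(\Delta_0)
\]
whenever $h\in C(\overline\Omega)$, $h\ge0$, $\LL^*h=0$ and $h(P_0)\le1$.
\end{lemma}

\begin{proof}
We choose three large constants $K$, $M$, $k$, in this order. Write $z(P_0)=(x_0,t_0)$. Let $\Delta_0$ be a dyadic cube of side $r_0\approx\delta(P_0)$ containing $(x_0,t_0+16K^2r_0^2)$. Put $E=\{z\in\Delta_0:h(z)>M^k\}$.

For $P$ with $z(P)=(x,t)$, let $W(P)$ be the Whitney cube containing the point of height $\delta(P)$ over $(x,t-\delta(P)^2)$. Let $\hat P$ be the point of height $2\delta(P)$ over $(x,t-4\delta(P)^2)$. By Harnack's inequality, with $C_1$ independent of $K$,
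\begin{equation}\label{har}
C_1^{-1}h(P)\le h\le C_1h(\hat P)\quad\text{on }\overline{W(P)} .
\end{equation}

\emph{Step 1: cubes at each level.} For $1\le j\le k$ let $U_j=\{P:\delta(P)\le r_0,\ h(P)>M^j\}$. Call $P\in U_j$ \emph{$j$-maximal} if there is no $P'\in U_j$ with
\[
\delta(P')\ge2\delta(P)\quad\text{and}\quad\|z(P')-z(P)\|\le K\delta(P').
\]
Let $z\in E$. Start at a point of $U_j$ above $z$, and pass repeatedly to such a point $P'$. We end at a $j$-maximal $P$ with $\|z(P)-z\|\le2K\delta(P)$.

If $\delta(P)>r_0/2$, Harnack's inequality would give $h(P)\le C_K$, which is false for $M>C_K$. So $\delta(\hat P)\le r_0$, and maximality gives $h(\hat P)\le M^j$. By \eqref{har},
\begin{equation}\label{level}
C_1^{-1}M^j\le h\le C_1M^j\quad\text{on }\overline{W(P)} .
\end{equation}
Vitali's lemma yields a finite set $\mathcal P_j$ of such points for which the balls $\{\|z-z(P)\|<3K\delta(P)\}$ are disjoint and
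\begin{equation}\label{vit}
\sum_{P\in\mathcal P_j}\sigma_{W(P)}\ge c_K\sigma(E).
\end{equation}
If $M>2C_1^2$, then by \eqref{level} all the cubes $W(P)$, at all levels, are distinct.

\emph{Step 2: a bounded potential.} Let $\LL^*v_j=g_j:=\sum_{P\in\mathcal P_j}r_{W(P)}^{-2}1_{W(P)}$, with zero datum. For large $K$ the cubes $2K_1\Delta_{W(P)}$, $P\in\mathcal P_j$, are disjoint. So $0\le v_j\le2$ by Lemma \ref{comp}. By \eqref{level} and the maximum principle, $v_j\le2C_1M^{-j}h$.

We may assume $\sigma(E)>0$. Then $v=\sum_{j\le k}v_j$ attains its maximum $S$ at a point $P^*\in\overline{W(P)}$, for some $j$ and some $P\in\mathcal P_j$. At this point $\sum_{i\ge j}v_i\le4C_1^2$.

For the lower levels let $B^*=B(P^*,K\delta(P)/4)$. Suppose that $i<j$, $P'\in\mathcal P_i$, and $W(P')$ meets $B^*$. Then $\delta(P')>\delta(P)/2$. Otherwise we would have $\|z(P')-z(P)\|\le K\delta(P)$, and $P\in U_i$ would contradict the $i$-maximality of $P'$. Hence $\sum_{i<j}g_i\lesssim\delta(P)^{-2}$ on $B^*$.

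By comparison with a function of $t$, the potential of the part of $\sum_{i<j}g_i$ lying in $B^*$ is at most $CK^2$. The potential of the remaining part lies between $0$ and $S$ and solves $\LL^*=0$ in $\Omega\cap B^*$. By (P2) it is at most $CK^{-\kappa}S\le S/2$ at $P^*$, if $K$ is large. Thus $S\le4C_1^2+CK^2+S/2$. So $S\le S_0$ for a constant $S_0\ge2$ independent of $k$.

\emph{Step 3: counting.} Apply the second part of Lemma \ref{saw} to $v/(2S_0)-1$, with the whole boundary as the set in that lemma. Do this on the boundedly many dyadic cubes of side $r_0$ that cover the cubes $\Delta_{W(P)}$. We get $\sum_j\sum_{P\in\mathcal P_j}\sigma_{W(P)}\le C_K\sigma(\Delta_0)$. With \eqref{vit}, $k\sigma(E)\le C_K\sigma(\Delta_0)$. Take $k$ large and $C_0=M^k$.
\end{proof}

The final step is a variant of an iteration of Bennewitz and Lewis \cite{BL}.

\begin{proof}[Proof of (IV)]
It suffices to treat the adjoint solution $v$ with datum $0\le f\in C_c$. Put $\eps=1/(2C_0)$, and choose $K$ so that $CK^{-\kappa}\le\eps$ in (P2). Define
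\[
\cN_Kv(z)=\sup\{v(P):P\in\overline\Omega,\ \|z-z(P)\|\le K\delta(P)\},\qquad O=\{\cN_Kv\ge1\}\cup\{f\ge\eps\}.
\]
The set $O$ is compact. Let $f_1\in C_c$ satisfy $1_O\le f_1\le1$, and let $v_1$ be its adjoint solution.

If $v(P)\ge1$, then $f_1=1$ within distance $K\delta(P)$ of $z(P)$, so $v_1(P)\ge1-\eps$. Hence
\[
\min(v,1)\le\eps+v_1
\]
on $\{v\ge1\}$ and on $\partial\Omega$. By the maximum principle in $\{v<1\}$, this inequality holds everywhere.

If $v(P_0)>1-\eps$, it follows that $1-v_1(P_0)<1/C_0$. Apply Lemma \ref{lower} to $C'(1-v_1)$, with $C'$ slightly larger than $C_0$. It shows that $f_1>0$ on at least half of $\Delta_0$ in $\sigma$-measure. Therefore $\{\cN_Kv>1-\eps\}\subset\{\cM_\sigma1_{\{f_1>0\}}\ge c\}$. Shrinking $\{f_1>0\}$ to $O$, we obtain $\sigma\{\cN_Kv>1-\eps\}\le C\sigma(O)$.

Put $b=(1-\eps/2)^{-1}>1$. By homogeneity, for all $\tau>0$,
\[
\sigma\{\cN_Kv\ge\tau\}\le C\sigma\{\cN_Kv\ge b\tau\}+C\sigma\{f\ge\eps\tau\}.
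\]
Since $v$ is bounded, iteration gives $\sigma\{\cN_Kv\ge\tau\}\le\sum_{k\ge0}C^{k+1}\sigma\{f\ge\eps b^k\tau\}$. Integrating in $\tau$ yields $\|\cN_Kv\|_q\lesssim\|f\|_q$ whenever $b^q>C$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Sharpness of the hypothesis}

We prove Theorem \ref{sharp}. In this section $w=1$, $\phi=0$, and $\varrho$ denotes $x_{n+1}$.

\subsection{The family}
Let $I_m=[2^{-m},2^{1-m})^N$ for $m\ge1$. Enumerate as $J_1,J_2,\dots$ the dyadic subcubes in the first $2^{mN}$ generations of $I_m$, for all $m$. Then $\sum|J_k|=\infty$.

Let $\varphi_k$ be a rescaled copy of a fixed bump function, supported in the interior of $J_k$, with $0\le\varphi_k\le1$ and value $1$ at the centre. With $c_k=c|J_k|^{1/2}$, and frequencies $\tau_k$ to be chosen, put
\[
a_y(t)=\sum_kc_k\varphi_k(y)\cos(\tau_kt),\qquad\bA_y=\mathrm{Id}+a_y(t)(\be_1\otimes\be_d+\be_d\otimes\be_1).
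\]
The cubes of side $2^{-i}$ are disjoint. So the sum of their terms has $y$-derivatives of order $l$ bounded in $L^\infty$ by $C_l2^{-i(N/2-l)}$. Hence the family lies in the H\"older--Zygmund class of order $N/2$, and $|a_y|\le1/2$ for small $c$. On $\overline{I_m}$ only finitely many terms occur, and they vanish near $\partial I_m$.

\subsection{The matrix}
Choose compact intervals $L_k\subset(0,1)$ with $\max L_{k+1}<\frac1{10}\min L_k$. Let $I_m$ be the cube containing $J_k$. As $\varrho$ crosses $L_k$, let $y(\varrho)$ move smoothly in $\overline{I_m}$ from a boundary point to the centre of $J_k$ and back. We require it to rest at the centre for $\varrho\in[\varrho_k/10,10\varrho_k]$, where $\varrho_k$ is a power of $2$. Outside the intervals $L_k$ let $y(\varrho)=0$, where $a_0=0$.

Put $\tau_k=\varrho_k^{-2}$, $a(t,\varrho)=a_{y(\varrho)}(t)$ and $A=\bA_{y(\varrho)}$. Then $a$ is smooth for $\varrho>0$.

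Suppose that the $k$th trip is spread over a length $T$ in the variable $\log\varrho$. Then $\|\varrho\,\partial_\varrho a\|_\infty\le C_k/T$ on $L_k$, with $C_k$ independent of the frequencies. The trip therefore contributes at most $CC_k^2/T$ to
\[
\int_0^\infty\sup_{\varrho/2\le\varrho'\le2\varrho}\|\varrho'\partial_\varrho a(\cdot,\varrho')\|_\infty^2\,\frac{d\varrho}\varrho .
\]
We make each trip so slow that this integral is finite. This gives the stated bound for $\partial_{n+1}A$, and shows that \eqref{mixed} is a Carleson measure.

\subsection{Failure of $(R)_p$}
Write $a=\sum\chi_k(\varrho)\cos(\tau_kt)$. Here $\chi_k\in C_c^\infty(0,1)$, $0\le\chi_k\le c_k$, and $\chi_k=c_k$ on $[\varrho_k/10,10\varrho_k]$. Let $V_k$ be the decaying solution of
\[
i\tau_kV_k-V_k''=\chi_k',\qquad V_k(0)=0 .
\]
The Green function of this equation gives $|V_k|\lesssim\varrho_k$. Testing with $\overline{V_k}$ gives $\int|V_k'|^2\le\int\chi_k^2$, and the right sides are summable by Parseval's identity for $a$. Thus
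\[
V(t,\varrho)=\operatorname{Re}\sum_kV_k(\varrho)e^{i\tau_kt}
\]
is bounded and continuous, vanishes for $\varrho=0$, and solves $\partial_tV=\partial_\varrho(\partial_\varrho V+a)$ weakly. This says exactly that $\LL(x_1+V)=0$.

Let $\zeta_k=e^{i\pi/4}/\varrho_k$. Multiplying the equation of $V_k$ by $e^{-\zeta_k\varrho}$ and integrating gives $V_k'(0)=\zeta_k\int_0^\infty e^{-\zeta_k\varrho}\chi_k\,d\varrho$. Hence
\[
|V_k'(0)-c_k|\le c_k\big(\tfrac1{10}+\sqrt2\,e^{-10/\sqrt2}\big)\le c_k/2 .
\]
The integers $\tau_k$ are lacunary, so the $L^1$ and $L^2$ norms of $V(\cdot,\varrho)$ over a period are comparable. Since $\sum c_k^2=\infty$, Fatou's lemma gives
\begin{equation}\label{blow}
\varrho^{-1}\int_0^{2\pi}|V(t,\varrho)|\,dt\gtrsim\Big(\sum_k|V_k(\varrho)/\varrho|^2\Big)^{1/2}\longrightarrow\infty\qquad(\varrho\to0).
\end{equation}

Suppose that $(R)_p$ holds. Let $\Delta$ be a cube whose time interval contains $[0,2\pi]$. Take $f\in C_c^\infty$ equal to $x_1$ on a large dilate of $\Delta$, and let $u$ be its solution. Summing the interior oscillation estimates along a vertical line gives $|u(z,\varrho)-f(z)|\lesssim\varrho\,\widetilde\cN(\nabla u)(z)$.

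The solution $u-x_1-V$ vanishes on the dilate of $\Delta$. In a box above that dilate, its absolute value is dominated by a nonnegative solution that also vanishes on the base. Moreover $\varrho$ is a positive solution, because $a$ does not depend on $x_1$. By the local comparison theorem of \cite{FGS}, near the base and away from the other faces, a nonnegative solution vanishing on the base is bounded by a multiple of any positive one. So $|u-x_1-V|\le C\varrho$ above $\Delta$ for small $\varrho$.

It follows that $|V(t,\varrho)|/\varrho\le C+C\widetilde\cN(\nabla u)(z)$ for $z\in\Delta$ and small $\varrho$. The right side is integrable over $\Delta$, which contradicts \eqref{blow}. \qed

\end{document}
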